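# Existence and Stability of Breathing Ring Solitons in Exciton-Polariton Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the mean-field equations of a uniformly pumped exciton-polariton condensate have exact time-periodic dark ring solutions in the infinite plane. Such breathing rings have so far been predicted only by simulation. For a slow, weakly pumped reservoir, we show that the radius follows a Rayleigh limit cycle whose amplitude can span arbitrarily many healing lengths. We derive the mean radius, frequency, amplitude and pump threshold. Finally, we find a sharp threshold $g_c=(28/9-5\pi^2/16)\gamma\eta$ for the polariton-exciton interaction. Above it, rings near onset are asymptotically stable against all small perturbations, including those that break circular symmetry. Below it they are unstable.

---

Whether a pattern can hold itself together without a trap is a basic question for any nonlinear medium. For dark rings the answer is usually negative: in atomic condensates they decay or break into vortices [1,2]. Driven optical resonators, whose phase is locked to one of two values, do support stationary rings [3]. Alperin and Berloff [4] found in simulations that a polariton condensate under uniform resonant and nonresonant pumping supports rings that oscillate indefinitely. They attributed the oscillation to the exciton reservoir. To our knowledge, no existence or stability theorem for these rings is available.

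In this Letter we prove that stable breathing rings exist in the equations of Ref. [4], and we calculate their properties. We first locate a point where the line tension and the friction of a domain wall both vanish. We then derive the motion of a ring near this point, show that it corresponds to an exact solution, and determine its stability in every angular sector.

Several ingredients have precedents. Gomila *et al.* [5] showed by formal expansion that stationary droplets can form where the tension vanishes. Vanishing friction marks the nonequilibrium Ising-Bloch transition [6]. Near it, formal reductions give breathing spots in activator-inhibitor media [7] and oscillating pairs of walls [8]. The spots simulated in Ref. [7] were transversely unstable. For the parametrically driven Schrödinger equation, the planar wall is stable in one dimension [9], and Promislow and Ramadan [10] identified the zero of its tension, from which we start. The acceleration of dark solitons by a reservoir was studied in Ref. [11]. Correcting a high-order approximation to an exact solution is a standard strategy for interfaces [12].

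The condensate $\psi$ and the reservoir density $N$ obey [4]

$$
i\partial_t\psi=-(1-i\eta N)\nabla^2\psi+(|\psi|^2+gN-\Delta)\psi+i(N-\gamma)\psi+i\bar P\psi^*,\tag{1}
$$

$$
\partial_tN=P-(b_0+b_1|\psi|^2)N.\tag{2}
$$

Here $P$ and $\bar P$ are the uniform nonresonant and resonant pumps, $\gamma$ and $b_0$ are loss rates, $b_1$ is the scattering rate, $\eta$ is the energy relaxation, and $g$ is the polariton-exciton interaction. The external potential is a constant, $-\Delta$, which represents the detuning of the resonant pump. We choose the unit of length so that the background density is close to 2, and set

$$
b_0=\varepsilon^2,\quad b_1=\tfrac12\varepsilon^3,\quad P=K\varepsilon^3,\quad \Delta=\tfrac12(3-\delta),\quad \bar Pe^{-2i\theta_0}=\gamma+\tfrac i2(1+\delta).
$$

With $\psi=\sqrt2e^{i\theta_0}(u+iv)$, $N=K\varepsilon+\varepsilon^2n$ and $\rho=u^2+v^2$, Eqs. (1-2) become exactly

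$$
\begin{aligned}
u_t&=-\nabla^2v+(2\rho-1+\delta+gN)v+N(u+\eta\nabla^2u),\\
v_t&=\nabla^2u-(2\rho-2+gN)u-2\gamma v+N(v+\eta\nabla^2v),\\
n_t&=-\varepsilon^2[n+(K+\varepsilon n)\rho].
\end{aligned}\tag{3}
$$

Our result involves the Rayleigh equation

$$
y''+y'^3-\mu y'+y=0.\tag{4}
$$

For every $\mu>0$ it has a unique limit cycle, which is hyperbolic and attracting [13]. Below, $\simeq$ and $o(1)$ refer to the limit $R_*\to\infty$ followed by $\varepsilon\to0$.

**Theorem.** *Let $\gamma\ge1$, $0<\eta<4/7$, $g\ge0$ and $\mu>0$. For all sufficiently small $\varepsilon$, and then all sufficiently large $R_*$, there are $\delta$ and $K$ for which the following hold.*

*(i) Equations (1-2) have a radially symmetric, time-periodic solution that differs from a uniform state by a function in $H^2(\mathbb R^2)$. It lies uniformly within $O(1/R_*)$ of a planar wall, $u=\tanh x+O(\varepsilon)$, $v=O(\varepsilon)$, evaluated at $x=r-R(t)$. The phase changes by $\pi$ across the ring, and the density on it is $O(R_*^{-2})$.*

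*(ii) Over a period, $R(t)=R_*+\Lambda[y(\omega t)+o(1)]$, where $y$ is the limit cycle of Eq. (4) and*

$$
R_*^2\simeq\frac{\chi}{\delta-\delta_c},\qquad 
\omega\simeq\frac{4}{\pi R_*^2}\sqrt{\frac{2\chi b_0}{3\gamma}},\qquad 
\Lambda^2\simeq\frac{2(1-\eta)b_0}{(4-7\eta)\,\omega},\tag{5}
$$

$$
\frac P{P_c}-1\simeq\frac{\mu\omega}{b_0},\qquad P_c\simeq\frac{b_0^3}{(1-\eta)b_1}.\tag{6}
$$

*Here $\delta_c(K)=O(\varepsilon)$ is the detuning at which the wall tension vanishes, and $\chi\in(0,\frac12)$ is given by Eq. (17).*

*(iii) Let $g_c=(28/9-5\pi^2/16)\gamma\eta$. There is an absolute constant $\mu_0>0$ such that, if $\mu<\mu_0$ and $g>g_c$, every solution that starts sufficiently $H^2$-close to the ring converges exponentially to a translate of it, up to a shift in time. If $g<g_c$, the ring is linearly unstable for every $\mu$.*

Since $\Lambda\propto\varepsilon^{1/2}R_*$, the oscillation can be arbitrarily wide compared with the wall.

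To prove this, we write Eq. (3) as $U_t=\mathcal D(U)\nabla^2U+f(U)$ with $U=(u,v,n)$. For deviations from a uniform state, the right side is a polynomial map from $X_1=H^2\times H^2\times H^2$ to $X_0=L^2\times L^2\times H^2$. Its linearizations are sectorial because $\eta N>0$. The local flow is therefore smooth on $X_1$, and parabolic Schauder estimates hold [14].

We use the abbreviations $S=\operatorname{sech}x$, $T=\tanh x$ and

$$
H_-=-\partial_x^2+1-2S^2,\qquad H_+=-\partial_x^2+4-6S^2.
$$

These operators have spectra $\{0\}\cup[1,\infty)$ and $\{0,3\}\cup[4,\infty)$, and their kernels are spanned by $S$ and $S^2$. The eigenfunction at 3 is odd. We put $\beta=\int S^4/\int S^3=8/(3\pi)$, and let $\phi$ be the even solution of

$$
H_+\phi=S^2-\beta S,\qquad\langle\phi,S^2\rangle=0.
$$

We begin with the planar wall. In a stationary state $n=-K\rho/(1+\varepsilon\rho)$, and at $\varepsilon=0$ the remaining equations are solved by $(u,v)=(T,0)$. Both $H_\pm$ are invertible on odd functions, including those with nonzero limits at infinity. The implicit function theorem thus gives a wall $U_0(x)$ for small $\varepsilon$ and $\delta$. It is smooth in the parameters, has $u_0$ and $v_0$ odd, and approaches its limits exponentially.

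Perturbations with growth rate $\lambda$ and transverse wavenumber $\sqrt q$ are governed by $\mathcal L(q)=\mathcal L-q\mathcal D(U_0)$, where $\mathcal L$ is the one-dimensional linearization. Eliminating the reservoir introduces the factor

$$
\frac{\varepsilon^4}{\lambda+\varepsilon^2b}=\frac{\varepsilon^2}{b}-\frac{\lambda\zeta}{b(1+\varepsilon\zeta\rho_0)},\qquad b=1+\varepsilon\rho_0,\quad\zeta=\frac{\varepsilon^2}{\lambda+\varepsilon^2}.\tag{7}
$$

For $\operatorname{Re}\lambda\ge0$ this factor is $O(\varepsilon^2)$, and $|\zeta|\le1$. If $\zeta$ is treated as an independent variable, the eigenvalue problem is regular at $\varepsilon=0$. We add a source $ES/2$ to the $u$ equation and fix the normalization $\langle u,S^2\rangle=\langle u_0',S^2\rangle$. At $\varepsilon=0$ the problem reads

$$
\begin{aligned}
\lambda\Theta u-(H_-+\delta+q)v&=ES/2,\\
(H_++q)u+(\lambda+2\gamma)v+2gK\zeta\lambda T^2u&=0,
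\end{aligned}\tag{8}
$$

with $\Theta=1-2K\zeta T^2(1-2\eta S^2)$.

At $\lambda=q=\delta=0$ this system is uniquely solvable for $(u,v,E)$, even with arbitrary additional sources. Indeed, projecting the first equation on $S$ gives $E$, and projecting the second on $S^2$ fixes the multiple of $S$ in $v$. Hence $E(\lambda,q,\zeta)$ is holomorphic for $|\zeta|\le2$ and for $(\lambda,q)$ in a neighbourhood of zero independent of $\varepsilon$. It is also smooth in $(\varepsilon,\delta,K)$. With $\zeta$ restored, its zeros are the small eigenvalues, and we write

$$
E=\Gamma\lambda+\sigma q+M\lambda^2+C\lambda q+Bq^2+\cdots.\tag{9}
$$

We call $\Gamma$ the friction and $\sigma$ the tension.

At $\varepsilon=0$, Eq. (8) gives

$$
E=\lambda\int S\Theta u-(\delta+q)\int Sv.
$$

For $\lambda=\delta=0$, the solution to first order in $q$ is $u=S^2-q\phi$, $v=-q\beta S/2\gamma$. Thus $\sigma=\beta\delta/\gamma+O(\delta^2)$. At $\delta=0$ the coefficient of $\lambda$ is

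$$
\int\Theta S^3=\frac\pi2\Big[1-\tfrac12K\zeta(1-\eta)\Big].\tag{10}
$$

For small $\varepsilon$, $(\sigma,\Gamma)$ are therefore local coordinates in the $(\delta,K)$ plane. Both vanish at a critical point with $\delta=O(\varepsilon)$ and $K=K_c=2/(1-\eta)+O(\varepsilon)$. From now on $\mathcal L$, $M$, $B$ and $C$ refer to this point. Since $1-\zeta=\lambda/\varepsilon^2+\cdots$, we have

$$
M=\frac{\pi/2+O(\varepsilon)}{\varepsilon^2},\qquad B=\frac\beta\gamma+O(\varepsilon).
$$

The coefficient $C$, which damps short ripples, can also be found exactly. Set $\varepsilon=0$, $\zeta=1$, $\alpha=(2K-1)/3$ and $\alpha'=2K\eta/3$. At $K=K_c$, differentiation shows that

$$
\Theta S=-H_+(\alpha S+\alpha'S^3),\qquad \Theta S^2=H_-(\alpha S^2-\tfrac13\alpha'S^4).
$$

The term of order $\lambda$ in $v$ is then $v_\lambda=\alpha S^2-\frac13\alpha'S^4+\alpha''S$. The second line of Eq. (8) fixes $\alpha''$ through $\langle S^2,v_\lambda\rangle=-4gK/15\gamma$. Now $C=-\int\Theta S\phi-\int Sv_\lambda$, and

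$$
\begin{aligned}
-\int\Theta S\phi&=\alpha\Big(\frac\pi2-2\beta\Big)+\alpha'\Big(\frac{3\pi}8-\frac{32}{9\pi}\Big),\\
-\int Sv_\lambda&=-\alpha\Big(\frac\pi2-2\beta\Big)+\alpha'\Big(\frac\pi8-\frac{64}{45\pi}\Big)+\frac{16gK}{15\pi\gamma}.
\end{aligned}
$$

Adding these gives

$$
C=\frac{16K_c}{15\pi\gamma}(g-g_c)+O(\varepsilon).\tag{11}
$$

We now show that the critical wall has no other instability. For small $\varepsilon$, we claim that the only spectrum of $\mathcal L$ in $\operatorname{Re}\lambda\ge0$ is an isolated zero eigenvalue with a Jordan block of size two. If $g>g_c$, we claim further that $\mathcal L(q)$ has no spectrum there for any $q>0$. By symmetry we may take $\operatorname{Im}\lambda\ge0$. There are three regions.

First, let $|\lambda|+q$ be large. The combinations $w_\pm=u\pm iv$ satisfy

$$
\lambda w_\pm=(\pm i+\eta N_0)(\partial_x^2-q)w_\pm+d_\pm w_\pm+d_\pm'w_\mp,
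$$

where the coefficients are bounded uniformly in $\varepsilon$ and $\operatorname{Re}d_\pm=-\gamma+O(\varepsilon)$. Multiply by $w_\pm^*$ and integrate. The imaginary part of the upper equation and the real parts of both give

$$
(|\lambda|+q)\|w_+\|\le c(\|w_+\|+\|w_-\|),\qquad \gamma\|w_-\|\le c\|w_+\|,
$$

with $c$ independent of $\varepsilon$. These force $w_\pm=0$. The same estimates apply to the constant-coefficient problem at infinity, so the operator is Fredholm of index zero and hence invertible.

Second, let $(\lambda,q)$ lie in a compact set that excludes the origin. By Eq. (7) the problem is an $O(\varepsilon)$ perturbation of

$$
\lambda u=(H_-+q)v,\qquad(\lambda+2\gamma)v=-(H_++q)u.
$$

Its symbol at infinity is nonsingular, and any solution obeys

$$
\operatorname{Re}\lambda\,\langle(H_++q)u,u\rangle+(\operatorname{Re}\lambda+2\gamma)\langle(H_-+q)v,v\rangle=0.
$$

Thus $(H_-+q)v=0$, which implies $u=v=0$ unless $\lambda=q=0$. Invertibility persists for small $\varepsilon$.

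Third, let $(\lambda,q)$ be near the origin, and put $z=1-\zeta$. Then $\lambda=(\lambda+\varepsilon^2)z$ and $\operatorname{Re}z\ge|z|^2$. Since $E(0,q,\zeta)$ does not depend on $\zeta$, Taylor's formula and Eq. (10) give, for $\lambda\ne0$,

$$
E/\lambda=q^2B(q)/\lambda+qC(q)+zA.\tag{12}
$$

Here $B(q)$ and $C(q)$ are real and close to $B$ and $C$. The function $A(\lambda,q,\zeta)=\pi/2+O(\varepsilon+|\lambda|+q)$ is holomorphic, and it is real for real arguments. Cauchy's estimates give $|\operatorname{Im}A|\le c(\varepsilon+|\lambda|+q)|z|$, so $\operatorname{Re}(zA)\ge|z|^2>0$. The right side of Eq. (12) therefore has positive real part if $q=0$ or $C>0$. Since $E(0,q)=q^2B(q)$ and $M\neq0$, the claim follows.

We next bend the wall into a circle. Put $x=r-R$, $\kappa=1/R$ and $V=\dot R$, and seek $U=W(x,\kappa,V)$ with $\dot V=G(\kappa,V)$. This requires

$$
(-V\partial_x-\kappa^2V\partial_\kappa+G\partial_V)W=\mathcal D(W)\Big(\partial_x^2+\frac{\kappa}{1+\kappa x}\partial_x\Big)W+f(W).\tag{13}
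$$

Give $\kappa,V$ weight one and $\sigma,\Gamma$ weight two, and write $O_j$ for terms of weight at least $j$. We expand $W=U_0+W_1+\cdots$ and $G=G_2+G_3+\cdots$. We impose $\ell(W)=0$, where $\ell(U)\propto\langle u,S^2\rangle$ is scaled so that $\ell(U_0')=-1$ at the critical point.

At weight one, $\mathcal LW_1=-VU_0'-\kappa\mathcal DU_0'$. This is solvable because friction and tension vanish at the critical point. At weight $j\ge2$, the combination $\mathcal LW_j-G_j\partial_VW_1$ equals a known function. The Jordan block has size exactly two, so $\partial_VW_1$ is not in the range of $\mathcal L$, and $(W_j,G_j)$ is determined uniquely. Each $W_j$ decays exponentially with all its derivatives. The symmetry that reverses the signs of $x,\kappa,V,u,v$ makes $G$ odd in $(\kappa,V)$. Hence

$$
M\ddot R+\Phi=O_5,\qquad \Phi=\Gamma V+\sigma\kappa-B'\kappa^3+c_1V\kappa^2+c_2V^2\kappa+aV^3.\tag{14}
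$$

The constants $M,\Gamma,\sigma$ are those of Eq. (9), since they arise from the same solvability conditions.

To evaluate the new coefficients, we use the time $\tau=\varepsilon^2t$ and treat $R_\tau$ and $R_{\tau\tau}$ as independent. We again allow a multiple of $S/2$ in the $u$ equation, and Eq. (14) is the condition that this multiple vanishes. Each order is now solved by the operator of Eq. (8) at $\lambda=q=0$, perturbed by $O(\varepsilon)$, so all coefficients are smooth in $\varepsilon$. The variables $R_\tau$ and $R_{\tau\tau}$ enter the $(u,v)$ equations only with a factor $\varepsilon^2$. This gives $c_1=O(1)$ and $c_2=O(\varepsilon^{-2})$.

For $\kappa=0$ the multiple is

$$
\varepsilon^2\int S\big[-\partial_\tau T+n(T+\eta T'')\big]+O(\varepsilon^3),\qquad n=-K(1+\partial_\tau)^{-1}T^2,
$$

where $T=\tanh(r-R)$. Its linear terms reproduce $\Gamma$ and $M$. Its cubic term gives, up to $O(\varepsilon)$,

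$$
\varepsilon^4a=-K_c\int S(T+\eta T'')(T^2)'''=\frac{\pi(4-7\eta)}{4(1-\eta)}>0.\tag{15}
$$

The coefficient $B'$ follows from the static problem at $\varepsilon=\delta=0$. Write

$$
u=T+\kappa\phi+\kappa^2u_2+\cdots,\qquad v=\frac{\beta\kappa}{2\gamma}(S+\kappa v_1+\cdots),
$$

and put $F=4TS\phi$. The equations of order $\kappa^2$ are

$$
H_-v_1=S'-F,\qquad H_+u_2=\phi'-xS^2-6T\phi^2-\beta v_1-\frac{\beta^2}{2\gamma^2}TS^2.
$$

The first gives $v_1=-xS/2-H_-^{-1}F$, with the inverse taken on odd functions. Projecting the $u$ equation of order $\kappa^3$ on $S$ yields $B'=\chi\beta/\gamma+O(\varepsilon)$, where

$$
-2\chi=\int\Big[(S'+F)v_1+xSS'+4TS^2u_2+2S^2\phi^2+\frac{\beta^2}{2\gamma^2}S^4\Big].\tag{16}
$$

We eliminate $u_2$ with the identity $4TS^2=H_+(xS^2)$. Using $\int x^2S^4=(\pi^2-6)/9$ and $\int x^2S^3=\pi^3/8-\pi$, we obtain

$$
2\chi=\frac76-\frac{\pi^2}{18}-\frac{32}{9\pi^2\gamma^2}+\mathcal R,\tag{17}
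$$

where $\mathcal R$ is the pure number

$$
\mathcal R=\langle F-\beta xS^2,H_-^{-1}F\rangle+\langle(xS^2)',\phi\rangle-\int(2-6xT)S^2\phi^2.
$$

The spectral gaps give $\|\phi\|\le\|S^2-\beta S\|/4<0.0821$ and $\|H_-^{-1}F\|\le\|F\|\le2\|\phi\|$. Also $\|(xS^2)'\|=2\|xTS^2\|\le2\|xS^2\|$ and $|2-6xT|S^2\le3$. Therefore

$$
|\mathcal R|\le(2+2\beta)\|xS^2\|\,\|\phi\|+7\|\phi\|^2<\tfrac14.
$$

Since $7/6-\pi^2/18=0.618\ldots$ and $32/9\pi^2=0.360\ldots$, we have $0<2\chi<1$ for $\gamma\ge1$.

The breathing motion now follows from Eq. (14). Let $h=1/R_*$ and choose

$$
\sigma=B'h^2,\qquad\omega=h^2\sqrt{2B'/M},\qquad\Gamma=-\mu M\omega,\qquad\Lambda^2=M/(a\omega).\tag{18}
$$

These choices give Eqs. (5-6), and $\Lambda h=O(\varepsilon^{1/2})$. Substitute $R=R_*+\Lambda y(\omega t)$ and divide by $M\omega^2\Lambda$. The result is Eq. (4), with an error $O(\varepsilon^{1/2})$ from $\Phi$ and, at fixed $\varepsilon$, an error $O(h^2)$ from higher weights. Both bounds hold with derivatives on bounded sets. Every truncation of Eq. (14) thus has a hyperbolic attracting cycle close to that of Eq. (4).

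We also need the motion of angular perturbations $\propto e^{im\theta}$. Their operator $L$ is the linearization of the right side of Eq. (13) with the extra term $-q\mathcal D(W)/(1+\kappa x)^2$, where $q=m^2\kappa^2$. We seek solutions $\xi Y_1+\dot\xi Y_2$ with $\ell(Y_1)=1$ and $\ell(Y_2)=0$, so that $\xi$ is the displacement of the wall. For $Y=(Y_1,Y_2)$ this requires

$$
\dot Y+Y\mathcal B=LY,\qquad\mathcal B=\begin{pmatrix}0&1\\-\mathcal K&-\mathcal T\end{pmatrix}.\tag{19}
$$

The dot on $Y$ denotes the operator on the left of Eq. (13) plus $-2\kappa Vq\partial_q$.

We expand in $(\kappa,V,\sigma,\Gamma)$ while keeping the dependence on small $q$ exact. At weight zero, $Y^{(0)}$ spans the subspace of the two small eigenvalues of $\mathcal L(q)$. Equation (9) then gives $M\mathcal T=Cq+O(q^2)$ and $M\mathcal K=Bq^2+O(q^3)$. At weight $j$ we must solve

$$
\mathcal L(q)Y^{(j)}-Y^{(j)}\mathcal B^{(0)}-Y^{(0)}\mathcal B^{(j)}=\text{known}.
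$$

On the complementary spectral subspace this is uniquely solvable, because the spectra are disjoint. On the two-dimensional subspace, write the unknown as $Y^{(0)}Q$ with a $2\times2$ matrix $Q$. The normalization fixes the first row of $Q$. The first row of the equation fixes the second row of $Q$, and the second row of the equation gives $\mathcal B^{(j)}$. By symmetry, $\mathcal T$ and $\mathcal K$ are even in $(\kappa,V)$.

Two known solutions determine the leading terms, in which we count $q$ as weight two. Both lie in the span of $Y$, since the lowest-order part of any complementary component would solve the homogeneous form of the equation just inverted.

For $m=0$, varying $(R,V)$ in $W$ gives $\xi=(1+O_2)\delta R$, where $\delta R$ obeys the linearization of Eq. (14). Each time derivative raises the weight by two, so

$$
M\mathcal T=\partial_V\Phi+Cq+O_4,\qquad M\mathcal K=-\kappa^2\partial_\kappa\Phi+qZ+Bq^2+O_6,
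$$

for some polynomial $Z(\kappa,V,\sigma,\Gamma)$ of weight two. For $m=1$, the translation mode $-\partial_xW$ has $\xi=1+O_2$. This forces $\mathcal K=O_6$ at $q=\kappa^2$, and hence $Z=\partial_\kappa\Phi-B\kappa^2$. To leading order, then,

$$
M\ddot\xi+(\partial_V\Phi+Cm^2\kappa^2)\dot\xi+(m^2-1)\kappa^2(\partial_\kappa\Phi+Bm^2\kappa^2)\xi=0.\tag{20}
$$

The omitted terms in the two coefficients are $O((h^2+q)^2)$ and $O((h^2+q)^3)$. Their time derivatives are smaller by a factor $O(h^2)$.

We now turn these expansions into exact statements. Fix $\varepsilon$. Truncate the expansions at high weight, evaluate them on the cycle, and cut off the exponential tails outside $|x|<R/2$. For any prescribed $J$, this gives a periodic function $U^a$ and a basis $Y$ that satisfy Eqs. (3) and (19) up to $O(h^J)$, together with their time derivatives. Let $L(t)$ be the linearization about $U^a$. We also allow any radially symmetric perturbation of $L(t)$ with the same period and size $O(h^J)$, measured in the $C^{1/2}$ norm of operators from $X_1$ to $X_0$.

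Choose $c_0,q_*>0$ so that, for $0\le q\le4q_*$, $\mathcal L(q)$ has two eigenvalues in $|\lambda|<c_0/4$ and the rest of its spectrum in $\operatorname{Re}\lambda<-2c_0$. We claim that in each sector with $m^2h^2\le q_*$, the solutions of $\dot w=L(t)w$ split into two invariant parts. One is two-dimensional and is governed by $\mathcal B+O(h^J)$. The other decays at a rate independent of $h$ and $m$. If $g>g_c$, we claim that all solutions in the remaining sectors also decay at such a rate.

To see this, first freeze $t$. Take a partition of unity with one piece supported in $|x|<2\sqrt R$ and the others in $|x|>\sqrt R$. On the first piece, $L(t)$ in sector $m$ approaches $\mathcal L(q)$ as $h\to0$. This holds uniformly in $m$ if the $H^2$ norm is replaced by $\|\cdot\|_{H^2}+q\|\cdot\|$. On the other pieces, $L(t)$ approaches the linearizations about the uniform states. Their spectrum is the essential spectrum of $\mathcal L$, which is stable. Commutators with the partition are $O(h^{1/2})$.

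Patching the three resolvents therefore gives an approximate inverse of $\lambda-L(t)$, which a Neumann series makes exact. It is uniformly bounded on $|\lambda|=c_0/2$ and in the part of $\operatorname{Re}\lambda\ge-c_0$ outside this circle. Integrating around the circle shows that the spectral projection is close in norm to the cut-off planar one, so it has rank two. In the remaining sectors $q\ge q_*/4$. For $g>g_c$ the planar resolvent is then uniformly bounded in a half-plane $\operatorname{Re}\lambda\ge-c$ with $c>0$. This follows from the spectral result above for bounded $q$, and from ellipticity for large $q$. The same patching applies.

Now let $t$ vary. The operator $L(t)$ changes at a rate $O(h)$. Over a time window of fixed length, its propagator is thus $O(h)$-close to the frozen semigroup. The projections of successive windows also differ by $O(h)$. Exponential dichotomies persist under such perturbations [15], which gives the decay estimates and an exact invariant projection $\Pi(t)$ of rank two, close to the frozen one. The columns of $\Pi Y$ form a basis of its range. They satisfy Eq. (19) with a residual $O(h^J)$ that lies in this range and can be absorbed into $\mathcal B$. This proves the claim.

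Existence follows from the sector $m=0$. We seek a periodic solution $U^a+w$, with time rescaled by a factor $1+\vartheta$. The linear part of this problem is

$$
\dot w-L(t)w+\vartheta\dot U^a=\text{source},
$$

together with a phase condition. On the decaying part it has a uniformly bounded inverse. On the two-dimensional part, after rescaling, it is a small perturbation of the corresponding problem for the cycle of Eq. (14). That problem is invertible because the cycle is hyperbolic.

The rescaling costs a fixed power of $h$. With Schauder estimates on unit time intervals, the inverse from $C^{1/2}(X_0)$ to $C^{1/2}(X_1)\cap C^{3/2}(X_0)$ is $O(h^{-J_0})$, with $J_0$ independent of $J$. The residual is $O(h^J)$, and the remaining terms are at least quadratic in $(w,\vartheta)$. For $J>2J_0$ the contraction principle gives an exact solution with $(w,\vartheta)=O(h^{J-J_0})$. It is smooth by parabolic regularity. This proves parts (i) and (ii). Taking $J$ large, the splitting just established also applies to the exact ring.

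It remains to locate the Floquet multipliers of the two-dimensional parts. In the time $\omega t$, Eq. (20) with its corrections becomes

$$
\xi''+(p+e_m)\xi'+\Omega_m^2\xi=0,\qquad p=3y'^2-\mu.\tag{21}
$$

Here $e_m$ is $Cm^2\kappa^2/(M\omega)$, up to a small relative error and an additive $o(1)$, and $C\kappa^2/(M\omega)=O(\varepsilon)$. For $m\ge2$,

$$
\Omega_m^2=\frac{(m^2-1)(m^2-2\chi)}{2\chi}\,[1+o(1)]>9,\qquad\Omega_m'/\Omega_m=o(1).
$$

These estimates are uniform for $m^2h^2\le q_*$, provided $q_*$ is chosen small after $\varepsilon$.

If $g<g_c$, then $C<0$ by Eq. (11). For a sufficiently large fixed $m$, the mean of $p+e_m$ is negative. The product of the two multipliers then exceeds one, and the ring is linearly unstable.

If $g>g_c$, then $-o(1)\le e_m\le o(1)m^2$. For $m=0$ and $m=\pm1$, one multiplier equals one exactly, by time and space translation. The other is close to $\exp(-\oint p)<1$. For $|m|\ge2$ and small $\mu$, we use the positive quadratic form $I=\xi'^2+\Omega_m^2\xi^2+p\xi\xi'$. It satisfies

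$$
I'=-pI+p'\xi\xi'+2\Omega_m\Omega_m'\xi^2-e_m(2\xi'^2+p\xi\xi').
$$

Where $e_m\ge0$, the last term is at most $e_mp^2\xi^2/8=o(1)I$. Where $e_m<0$, it is $o(1)I$ directly. Since $I\ge(6-|p|)|\xi\xi'|$, we obtain

$$
(\ln I)'\le-p+\frac{|p'|}{6-|p|}+o(1).\tag{22}
$$

For small $\mu$, averaging Eq. (4) gives $y=\sqrt{4\mu/3}\,[\sin s+O(\mu)]$, where $s$ is the phase of the cycle. Thus $p=\mu(1+2\cos2s)+O(\mu^2)$, and the first two terms on the right of Eq. (22) have mean

$$
-\mu\Big(1-\frac{4}{3\pi}\Big)+O(\mu^2).
$$

This is negative for $\mu$ below an absolute constant $\mu_0$. All these multipliers therefore lie inside the unit circle.

The linearized period map consequently has the eigenvalue one with algebraic multiplicity three. The rest of its spectrum lies in a disc of radius less than one. The translates and time shifts of the ring form a smooth three-dimensional manifold of fixed points, tangent to that eigenspace. In an adapted norm, the distance from this manifold contracts by a fixed factor in each period. The displacement along the manifold in one period is bounded by a constant times that distance, so the displacements are summable. Every nearby solution thus converges exponentially to a translate of the ring, up to a shift in time. This proves part (iii).

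In conclusion, we have proved that uniformly pumped polariton condensates support stable breathing ring solitons, without a trap or disorder. Curvature supplies the restoring force. The lag of the reservoir supplies the inertia and the negative friction, and the blueshift $g$ keeps the ring circular.

Both $g$ and $\gamma\eta$ are independent of the unit of length, and for background density $\rho_b$ our hypotheses read $\rho_b\le2\gamma$ and $\eta\rho_b<8/7$. They admit the values $\gamma=\eta=0.3$ used in Ref. [4]. For these values $g_c\approx0.0024$, so the whole range $0.1\le g\le2$ quoted there is on the stable side. The theorem does require a large ring, a tuned detuning and a slow, weakly pumped reservoir. It does not cover the simulated values $b_0=b_1=1$, $P=\bar P=5$, or the spontaneous formation of rings from noise.

---

[1] G. Theocharis, D. J. Frantzeskakis, P. G. Kevrekidis, B. A. Malomed, and Yu. S. Kivshar, Phys. Rev. Lett. **90**, 120403 (2003).

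[2] L. D. Carr and C. W. Clark, Phys. Rev. A **74**, 043613 (2006).

[3] V. B. Taranenko, K. Staliunas, and C. O. Weiss, Phys. Rev. Lett. **81**, 2236 (1998).

[4] S. N. Alperin and N. G. Berloff, arXiv:1905.11042; Phys. Rev. A **102**, 031304(R) (2020).

[5] D. Gomila, P. Colet, G.-L. Oppo, and M. San Miguel, Phys. Rev. Lett. **87**, 194101 (2001).

[6] P. Coullet, J. Lega, B. Houchmandzadeh, and J. Lajzerowicz, Phys. Rev. Lett. **65**, 1352 (1990).

[7] A. Hagberg, E. Meron, I. Rubinstein, and B. Zaltzman, Phys. Rev. E **55**, 4450 (1997).

[8] D. Gomila, P. Colet, and D. Walgraef, Phys. Rev. Lett. **114**, 084101 (2015).

[9] I. V. Barashenkov, S. R. Woodford, and E. V. Zemlyanaya, Phys. Rev. Lett. **90**, 054103 (2003).

[10] K. Promislow and A. Ramadan, arXiv:2603.07913, and their earlier work cited there.

[11] L. A. Smirnov, D. A. Smirnova, E. A. Ostrovskaya, and Yu. S. Kivshar, Phys. Rev. B **89**, 235310 (2014).

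[12] P. de Mottoni and M. Schatzman, Trans. Amer. Math. Soc. **347**, 1533 (1995).

[13] Z.-F. Zhang, T.-R. Ding, W.-Z. Huang, and Z.-X. Dong, *Qualitative Theory of Differential Equations* (AMS, 1992), Ch. 4.

[14] A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems* (Birkhäuser, 1995), Chs. 4, 6 and 8.

[15] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Sec. 7.6.
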